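\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Ker}{Ker}

\begin{document}
\title{Ground states for the Pauli--Fierz model in inhomogeneous media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $N$ non-relativistic electrons with spin, minimally coupled to the Maxwell field quantized in a lossless medium. The permittivity and permeability are arbitrary measurable, bounded and uniformly positive matrices. There is an ultraviolet cutoff, but no infrared cutoff and no restriction on the coupling constant. We prove that a ground state exists whenever the bottom of the spectrum lies below the ionization threshold. We then verify this condition for atoms and molecules of nuclear charge $Z>N-1$, in every medium which is periodic outside a compact set. In empty space these results are due to Griesemer, Lieb and Loss and to Lieb and Loss.
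\end{abstract}
\maketitle

\section{Introduction}\label{s1}

An atom coupled to the radiation field is expected to have a state of lowest energy. Since photons are massless, this state corresponds to an eigenvalue at the edge of the continuous spectrum, and it could fail to exist through the accumulation of infinitely many soft photons.

For atoms in empty space the question is settled. Bach, Fr\"ohlich and Sigal \cite{BFS} obtained a ground state at small coupling. Griesemer, Lieb and Loss \cite{GLL} treated all couplings under a {\em binding condition}, which they verified for one electron. After work of Barbaroux, Chen and Vugalter \cite{BCV} on two electrons, Lieb and Loss \cite{LL} proved the binding condition for all neutral atoms and molecules and all positive ions.

Much of quantum optics deals instead with atoms near dielectric bodies or inside photonic crystals. The field is then quantized in the medium \cite{GL,Ti,WSL}. The same Maxwell equations describe light on a static space-time. Self-adjointness of Pauli--Fierz operators with general mode functions was studied by Matte \cite{Ma}. To our knowledge, however, the existence of a ground state without infrared cutoff has remained open in inhomogeneous media, even for hydrogen at small coupling.

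In this paper we extend the theorem of \cite{GLL} to all non-dispersive, lossless media of bounded contrast. We extend the theorem of \cite{LL} to those which are periodic outside a compact set.

\subsection{The Pauli--Fierz model in empty space}
The Hamiltonian is
\begin{equation}\label{H}
H=\sum_{j=1}^N\Big((D_j+A(x_j))^2+g\,\sigma_j\cdot\curl A(x_j)\Big)+V+d\Gamma(\omega).
\end{equation}
Here $D_j=-i\nabla_{x_j}$, $\sigma_j$ are the Pauli matrices, $g\in\R$ and $\omega=|k|$. The field $A(x)=\phi(G_x)$ is the vector potential in the Coulomb gauge, smeared with a charge distribution. The proofs in \cite{GLL,LL} use the pull-through formula and the explicit form of $G_x$ as a function of the photon momentum $k$.

\subsection{The Pauli--Fierz model in a medium}
In a medium with permittivity $\epsilon(x)$ and permeability $\mu(x)$, the Hamiltonian is still of the form \eqref{H}, with
\[
\omega^2=\epsilon^{-1}\curl\mu^{-1}\curl,\qquad \dv\epsilon A=0 .
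\]
We only assume that $\epsilon,\mu$ are measurable, bounded and uniformly positive. Our results hold for all values of the charge and of the ultraviolet cutoff.
\begin{enumerate}
\item If $\inf\sigma(H)$ is below the ionization threshold, then it is an eigenvalue of finite multiplicity (Thm.~\ref{main1}). Nothing is assumed about the medium at infinity.
\item Let the medium be periodic outside a compact set, and let $V$ be the electrostatic energy in this medium of $N$ electrons and fixed nuclei of total charge $Z$. If $N<Z+1$, then $H$ has a ground state (Thm.~\ref{main2}).
\end{enumerate}
The second result covers any bounded arrangement of dielectric bodies in vacuum, and photonic crystals with or without a defect cavity.

\subsection{The infrared problem}
Let $P_\lambda$ be the spectral projection of $\omega$ on $]0,\lambda]$. In empty space $\|P_\lambda G_x\|=O(\lambda)$. In a general medium it is not even obvious that $G_x$ is square integrable. We show that
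\[
\|P_\lambda G_x\|=O(\lambda^{\alpha}),
\]
where $\alpha>0$ is a De Giorgi--Nash H\"older exponent. This exponent can be arbitrarily small (Prop.~\ref{example}). In particular the usual hypothesis $G_x\in\Dom\omega^{-1/2}$, by which $A(x)$ is controlled by the field energy, can fail.

Any positive $\alpha$ turns out to be enough. Suppose the electrons are confined to balls of radius $L$. After a change of gauge, the photons of energy less than $\lambda$ contribute $O(\lambda(\lambda L)^\alpha)$ to the ground state energy, while the confinement costs $O(L^{-2})$. For $L=\lambda^{-3/4}$ both are much smaller than the energy $\lambda$ of one photon. This bounds the number of soft photons without the pull-through formula. With $\lambda$ close to $R^{-1}$, it also shows that two clusters at distance $R$ interact through the field by $o(R^{-1})$, which is less than their Coulomb interaction.

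Several tools are taken from earlier work. A gauge transformation is used to improve the infrared behavior in \cite{BFS,GLL}. Infrared bounds are derived from a priori estimates on a divergence form operator in \cite{GHPS}, for the Nelson model with a boson mass at least of order $|x|^{-1}$ at infinity. The reduction of Maxwell regularity to scalar elliptic theory by the Helmholtz decomposition is found in \cite{Al}. The plan of Sect.~\ref{s5}, which is to localize photons with an error $o(R^{-1})$ and then use Zhislin's argument \cite{Zh}, is that of \cite{LL}.

\subsection{Notation}
The open ball with center $y$ and radius $r$ is $B(y,r)$. We write $\Gamma_{\rm s}(\fh)$ for the bosonic Fock space over $\fh$, $\Omega$ for the vacuum, and $\phi(f)=2^{-1/2}(a^*(f)+a(f))$. For an operator $b\ge0$ on $\fh$ we set
\[
\av{b}_\psi:=\|d\Gamma(b)^{1/2}\psi\|^2 .
\]
For $f\in\Ran b^{1/2}$ one has the standard bounds
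\begin{equation}\label{field}
\begin{aligned}
\|\phi(f)\psi\|&\le2\|b^{-1/2}f\|\av{b}_\psi^{1/2}+\|f\|\|\psi\|,\\
|(\psi|\phi(f)\psi)|&\le2\|b^{-1/2}f\|\av{b}_\psi^{1/2}\|\psi\|.
\end{aligned}
\end{equation}
All our one-particle spaces carry a complex conjugation. Field operators of real vectors commute with each other.

\section{The Maxwell field in a medium}\label{s2}
This section recalls the formal derivation of the model; see \cite{GL,WSL} for details.

\subsection{Maxwell equations}
With $\mathbf E=-\partial_tA-\nabla\varphi$ and $\mathbf B=\curl A$, the Lagrangian of the field in the presence of a charge density $\varrho$ and a current $\mathbf j$ is
\[
\int_{\R^3}\Big(\tfrac12\mathbf E\cdot\epsilon\mathbf E-\tfrac12\mathbf B\cdot\mu^{-1}\mathbf B+\mathbf j\cdot A-\varrho\varphi\Big)dx .
\]
The Maxwell Lagrangian of a static metric $-n(x)^2dt^2+\gamma_{ab}(x)dx^adx^b$ is the special case $\epsilon=\mu=n^{-1}(\det\gamma)^{1/2}\gamma^{-1}$.

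\subsection{The generalized Coulomb gauge}
In the gauge $\dv\epsilon A=0$ the field equations become
\[
-\dv\epsilon\nabla\varphi=\varrho,\qquad \partial_t^2A+\omega^2A=P\epsilon^{-1}\mathbf j,
\]
where $P$ projects onto the fields with $\dv\epsilon u=0$ along the gradients. The first equation produces an instantaneous interaction $V$ between the charges. The second is a wave equation, which is quantized on the Fock space over $\Ran P$. This leads to \eqref{H}.

\section{The Pauli--Fierz Hamiltonian with variable coefficients}\label{s3}

\subsection{Electrons}
We write $X=(x_1,\dots,x_N)$ and $\mathcal K=\bigwedge^NL^2(\R^3;\C^2)$. The potential $V=V_+-V_-$ is real and permutation symmetric, and satisfies
\[
(E1)\qquad V\in L^1_{\rm loc}(\R^{3N}),\quad V_-\text{ is infinitesimally form bounded by }-\Delta .
\]

\subsection{Field Hamiltonian}
A {\em medium} is a pair $(\epsilon,\mu)$ of measurable functions on $\R^3$, with values in the real symmetric $3\times3$ matrices, such that for some $M\ge1$
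\[
(B1)\qquad M^{-1}\le\epsilon(x),\mu(x)\le M .
\]
Let $\fk=L^2(\R^3;\C^3)$ with scalar product $(u|v)=\int\bar u\cdot\epsilon v$. We define $\omega\ge0$ by
\[
\Dom\omega=\{u\in\fk:\curl u\in L^2\},\qquad\|\omega u\|^2=\int\curl\bar u\cdot\mu^{-1}\curl u .
\]
The one-photon space is $\fh=(\Ker\omega)^\perp=\{u\in\fk:\dv\epsilon u=0\}$. The orthogonal projection on $\fh$ is $P$, and $P_\lambda=1_{]0,\lambda]}(\omega)$. The following bound is proved in Appendix~\ref{app}.

\begin{theorem}\label{morrey}
Assume (B1). There exist $\alpha\in\,]0,\frac12]$ and $C$, depending only on $M$, such that for all $\lambda,r>0$, $x\in\R^3$ and $u\in\Ran P_\lambda$,
\begin{align*}
\|u\|_{L^2(B(x,r))}&\le C\min(1,\lambda r)^{\frac12+\alpha}\|u\|,\\
\|\curl u\|_{L^2(B(x,r))}&\le C\min(1,\lambda r)^{\frac12+\alpha}\|\omega u\|.
\end{align*}
\end{theorem}

\subsection{Pauli--Fierz Hamiltonian}
We fix a real function $\rho\in\mathcal S(\R^3)$, which includes the coupling constant. With $e_1,e_2,e_3$ the canonical basis of $\R^3$, we set
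\[
f_x=\big(\rho(\cdot-x)\epsilon^{-1}e_a\big)_{a=1,2,3}\in\fk^3,\qquad G_x=\omega^{-1/2}Pf_x,\qquad F_x=\curl_xG_x .
\]
Writing $u^\rho(x)=\int\rho(z)u(x+z)dz$, we have $(f_x|u)=u^\rho(x)$ and
\begin{equation}\label{smear}
|u^\rho(x)|\le C\sup_y\|u\|_{L^2(B(y,1))},\qquad
\|u^\rho\|_{L^2(B(x,r))}\le C\sup_y\|u\|_{L^2(B(y,r))}.
\end{equation}

\begin{lemma}\label{coupling}
The map $G:\R^3\to\fh^3$ is real, smooth and bounded with all its derivatives. Moreover
\[
\|P_\lambda G_x\|\le C\lambda^\alpha,\qquad\|\omega^{-1/2}P_\lambda F_x\|\le C\min(1,\lambda)^{\frac12+\alpha},\qquad\|\omega^{-1/2}F_x\|\le C .
\]
\end{lemma}
\begin{proof}
Thm.~\ref{morrey} and \eqref{smear}, applied to the derivatives of $\rho$, give $\|P_\lambda\partial_x^\beta f_x\|\le C_\beta\lambda^{1/2+\alpha}$. Hence $\|\omega^{-1/2}(P_\lambda-P_{\lambda/2})\partial_x^\beta f_x\|\le C_\beta\lambda^\alpha$. A dyadic summation proves the statements on $G$. For $u\in\Ran P_\lambda$ we have
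\begin{equation}\label{dual}
(G_x|\omega^{1/2}u)=u^\rho(x),\qquad(F_x|\omega^{1/2}u)=(\curl u)^\rho(x).
\end{equation}
The last expression is bounded by $C\min(1,\lambda)^{1/2+\alpha}\|\omega u\|$. This gives the second estimate by duality, and the third by letting $\lambda\to\infty$.
\end{proof}

Let $\mathcal H=\mathcal K\otimes\Gamma_{\rm s}(\fh)$. Let $\cD$ be the space of $\psi\in\mathcal H$ which are compactly supported $H^1$ functions of $X$, with $V_+^{1/2}\psi\in\mathcal H$ and $\av{1+\omega}_\psi<\infty$. On $\cD$ we define $\pi_j=D_j+\phi(G_{x_j})$ and
\begin{equation}\label{q}
\begin{aligned}
q_+(\psi)&=\sum_j\|\pi_j\psi\|^2+(\psi|V_+\psi)+\av{\omega}_\psi,\\
q(\psi)&=q_+(\psi)-(\psi|V_-\psi)+g\sum_j(\psi|\sigma_j\cdot\phi(F_{x_j})\psi).
\end{aligned}
\end{equation}

\begin{lemma}
Assume (E1), (B1). Then $q$ is bounded below and closable, and
\begin{equation}\label{coer}
q_+(\psi)\le2q(\psi)+C\|\psi\|^2 .
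\end{equation}
\end{lemma}
\begin{proof}
The form $q_+$ is a sum of terms $\|S\psi\|^2$ with $S$ symmetric, so it is closable. Since $\phi(G_x)$ is symmetric, the diamagnetic inequality $|\nabla_{x_j}\|\psi(X)\||\le\|\pi_j\psi(X)\|$ holds almost everywhere. With (E1), \eqref{field} and Lemma~\ref{coupling} it gives $|q-q_+|\le\frac12q_+ +C\|\cdot\|^2$.
\end{proof}

The {\em Pauli--Fierz Hamiltonian} $H$ is the selfadjoint operator associated with the closure of $q$. We set $E=\inf\sigma(H)$. As in \cite{Gr}, the {\em ionization threshold} is
\[
\Sigma=\lim_{r\to\infty}\inf\{q(\psi):\psi\in\cD,\ \|\psi\|=1,\ \psi(X)=0\text{ for }|X|<r\}.
\]

\section{Existence of a ground state}\label{s4}

\begin{theorem}\label{main1}
Assume (E1), (B1) and $E<\Sigma$. Then $E$ is an eigenvalue of $H$ of finite multiplicity. Every ground state $\psi$ has a finite mean photon number $\av{1}_\psi$.
\end{theorem}

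\begin{remark}
If $V(X)\to+\infty$ at infinity, then $\Sigma=+\infty$ by \eqref{coer}. Confined electrons therefore have a ground state in every medium.
\end{remark}
\begin{remark}
On a static space-time, $\pi_j$ and $\phi(F_{x_j})$ in \eqref{q} are multiplied by real matrices depending on $x_j$. The proof is unchanged if these matrices are bounded and the first has a bounded inverse.
\end{remark}

\subsection{Auxiliary forms}\label{aux}
A {\em cell of size} $L\ge1$ is the set $Q\subset\R^{3N}$ of configurations with exactly $n_i$ points in $B(y_i,L)$ for $0\le i\le k$. Here $k\le N$, $\sum n_i=N$, and the balls have disjoint closures. Let $\cD(Q)$ be the set of $\psi\in\cD$ supported in $Q$.

We shall use the form \eqref{q} also for other triples $(\fh,\omega,G)$. In all of them $\omega\ge0$, the map $G$ is smooth on the balls, and $\|G_x\|$, $\|\omega^{-1/2}\curl G_x\|$ are uniformly bounded. Thus \eqref{coer} holds uniformly. We set
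\[
E_Q(\omega,G)=\inf\{q(\psi):\psi\in\cD(Q),\ \|\psi\|=1\},
\]
and write $E_Q$ for the original triple.

In this section the cells will be $B(0,L)^N$. In Sect.~\ref{s5} they will be arbitrary, but $|V|$ will be form bounded by $-\Delta$. In both cases a trial state $\varphi\otimes\Omega$, built from fixed bump functions in the balls $B(y_i,1)$, shows that $|E_Q(\omega,G)|\le C$. The constants below are therefore independent of $Q$.

We record three elementary facts.

(a) Suppose $\fh=\fh_1\oplus\fh_2$, $\omega=\omega_1\oplus\omega_2$ and $G_x\in\fh_1^3$. Factorizing the Fock space gives $E_Q(\omega,G)=E_Q(\omega_1,G)$ and
\[
q(\psi)\ge E_Q(\omega,G)\|\psi\|^2+\av{0\oplus\omega_2}_\psi,\qquad\psi\in\cD(Q).
\]

(b) Let $q'$ be the form of $(\fh,\omega',G+h)$. Suppose that for some small $\theta>0$ we have $(1-\theta)\omega\le\omega'\le\omega$ and, on the balls,
\[
\|h_x\|+\|\omega^{-1/2}h_x\|+\|\omega^{-1/2}\curl h_x\|\le\theta .
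\]
By \eqref{field} and \eqref{coer}, $|q'-q|\le C\theta(q+C\|\cdot\|^2)$ on $\cD(Q)$. The two infima therefore differ by at most $C\theta$.

(c) Let $\chi_z(X)$ be a finite or continuous family of real symmetric Lipschitz functions with $\sum_z\chi_z^2=1$. Then the IMS formula holds:
\[
\sum_zq(\chi_z\psi)=q(\psi)+\sum_z\||\nabla\chi_z|\psi\|^2 .
\]

\subsection{A gauge for the soft photons}
For $\lambda>0$ and $L\ge1$ we set
\[
\kappa=\kappa(\lambda,L):=\lambda(\lambda L)^\alpha .
\]

\begin{lemma}\label{gauge}
On each ball $B$ of radius $L$ one can write $P_\lambda G_x=\nabla_xK_x+\tilde G_x$, where $K$ and the components of $\tilde G$ are real smooth maps into $\Ran P_\lambda$, and
\[
\|K_x\|^2\le C(\lambda L)^\alpha,\qquad
\|\tilde G_x\|+\|\omega^{-1/2}\tilde G_x\|^2+\|\omega^{-1/2}P_\lambda F_x\|^2\le C\kappa .
\]
\end{lemma}
\begin{proof}
We average the Poincar\'e homotopy over its base point, as in \cite{IL}. For a smooth vector field $w$ and $x\in B$ let
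\begin{align*}
I_1w(x)&=\frac1{|B|}\int_B\int_0^1(x-z)\cdot w(z+s(x-z))\,ds\,dz,\\
I_2w(x)&=-\frac1{|B|}\int_B\int_0^1s\,(x-z)\times w(z+s(x-z))\,ds\,dz .
\end{align*}
Then $w=\nabla I_1w+I_2\curl w$. We take $K=I_1P_\lambda G$ and $\tilde G=I_2P_\lambda F$.

Polar coordinates around $x$ and the Cauchy--Schwarz inequality give
\[
|I_1w(x)|+|I_2w(x)|\le C\int_B\frac{|w(y)|}{|x-y|^2}dy\le C\sum_{r=2^{1-k}L,\ k\ge0}r^{-1/2}\|w\|_{L^2(B(x,r))}.
\]
Moreover, summing over the same $r$,
\[
\sum_r r^{-1/2}\min(1,\lambda r)^{\frac12+\alpha}\le C\lambda^{1/2}\min(1,\lambda L)^\alpha=:c(\lambda).
\]
We apply this to $w=u^\rho$ and $w=(\curl u)^\rho$. By Thm.~\ref{morrey}, \eqref{smear} and \eqref{dual}, for $\lambda'\le\lambda$ and $u\in\Ran P_{\lambda'}$,
\[
|(K_x|\omega^{1/2}u)|\le Cc(\lambda')\|u\|,\qquad|(\tilde G_x|\omega^{1/2}u)|\le Cc(\lambda')\|\omega u\| .
\]
The first bound gives $\|(P_{\lambda'}-P_{\lambda'/2})K_x\|^2\le C(\lambda'L)^\alpha$, which we sum over $\lambda'=2^{-k}\lambda$. The second gives $\|\omega^{-1/2}\tilde G_x\|\le Cc(\lambda)$, hence also $\|\tilde G_x\|\le C\lambda^{1/2}c(\lambda)$. Both $c(\lambda)^2$ and $\lambda^{1/2}c(\lambda)$ are $O(\kappa)$. The bound on $F$ follows from Lemma~\ref{coupling}, since $L\ge1$.
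\end{proof}

\subsection{Comparison with cutoff Hamiltonians}
Let $\fh^\lambda=(1-P_\lambda)\fh$ and $G^\lambda=(1-P_\lambda)G$. We denote by $\pi_j^\lambda$, $q^\lambda$, $E_Q^\lambda$ the objects associated with $(\fh^\lambda,\omega,G^\lambda)$. They act trivially on the second factor of $\Gamma_{\rm s}(\fh)=\Gamma_{\rm s}(\fh^\lambda)\otimes\Gamma_{\rm s}(P_\lambda\fh)$. Given a cell $Q$ of size $L$, we define $K$ on each of its balls by Lemma~\ref{gauge}, and set
\[
U=\exp\Big(-i\sum_j\phi(K_{x_j})\Big).
\]

\begin{proposition}\label{soft}
There is $\kappa_0>0$ such that the following holds whenever $\kappa\le\kappa_0$.
\begin{enumerate}
\item $|E_Q-E_Q^\lambda|\le C\kappa$.
\item For all normalized $\psi\in\cD(Q)$,
\[
\big(q^\lambda(U^*\psi)-E_Q^\lambda\big)+\av{\omega P_\lambda}_\psi\le2(q(\psi)-E_Q)+C\kappa .
\]
\item There is a normalized $\psi\in\cD(Q)$ with $q(\psi)\le E_Q+C\kappa$ and $\av{P_\lambda}_\psi\le C(\lambda L)^\alpha$.
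\end{enumerate}
\end{proposition}
\begin{proof}
Since $K$ is smooth with values in $\Ran P_\lambda$, the unitaries $U,U^*$ preserve $\cD(Q)$. All vectors involved are real, so $U$ commutes with their field operators, and
\[
\pi_jU=U\big(\pi_j^\lambda+\phi(\tilde G_{x_j})\big).
\]
Let $\psi=U\varphi$ be normalized and put $s=\av{\omega P_\lambda}_\psi$. Then $q(\psi)=q^\lambda(\varphi)+s+r$, where
\[
r=\sum_j\Big(2\,{\rm Re}(\pi_j^\lambda\varphi|\phi(\tilde G_{x_j})\varphi)+\|\phi(\tilde G_{x_j})\varphi\|^2+g(\psi|\sigma_j\cdot\phi(P_\lambda F_{x_j})\psi)\Big).
\]
By \eqref{field} with $b=\omega P_\lambda$ and Lemma~\ref{gauge}, the last term is $O((\kappa s)^{1/2})$, and
\[
\|\phi(\tilde G_{x_j})\varphi\|=\|\phi(\tilde G_{x_j})\psi\|\le C(\kappa s)^{1/2}+C\kappa .
\]
We bound $\|\pi^\lambda_j\varphi\|$ by \eqref{coer} for $q^\lambda$. For small $\kappa$ this yields
\begin{equation}\label{split}
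|q(\psi)-q^\lambda(\varphi)-s|\le\tfrac12s+C\kappa(q^\lambda(\varphi)+C).
\end{equation}
Since $q^\lambda(\varphi)\ge E_Q^\lambda$ and $|E_Q^\lambda|\le C$, it follows that
\begin{equation}\label{lower}
q(\psi)\ge E_Q^\lambda+\tfrac12\big(q^\lambda(\varphi)-E_Q^\lambda+s\big)-C\kappa .
\end{equation}

Now take $\varphi=\varphi_0\otimes\Omega$ with $q^\lambda(\varphi_0)\le E_Q^\lambda+\kappa$. For each $X$ the soft factor of $\psi(X)$ is a coherent state. Hence $\av{P_\lambda}_\psi\le N^2\sup_x\|K_x\|^2\le C(\lambda L)^\alpha$ and $s\le C\kappa$. By \eqref{split}, $E_Q\le q(\psi)\le E_Q^\lambda+C\kappa$. Together with \eqref{lower} this proves the three statements.
\end{proof}

\subsection{A lower bound on $H-E$}
We write $\hat q=q-E\|\cdot\|^2$ and $Q_L=B(0,L)^N$. Let $\chi_0,\chi_1$ be fixed smooth functions of $|X|/L$ with $\chi_0^2+\chi_1^2=1$, such that $\chi_0$ is supported in $|X|<L$ and $\chi_1$ vanishes for $|X|\le L/2$.

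\begin{lemma}\label{loc}
Assume $E<\Sigma$. For large $L$ and $\psi\in\cD$,
\begin{equation}\label{ims}
\hat q(\chi_0\psi)+\|\chi_1\psi\|^2+\av{\omega}_{\chi_1\psi}\le C\hat q(\psi)+CL^{-2}\|\psi\|^2 .
\end{equation}
Moreover $E\le E_{Q_L}\le E+CL^{-2}$.
\end{lemma}
\begin{proof}
For large $L$ we have $\hat q(\chi_1\psi)\ge c\|\chi_1\psi\|^2$ with $c>0$. By \eqref{coer}, also $\av{\omega}_{\chi_1\psi}\le C\hat q(\chi_1\psi)$. So \eqref{ims} follows from the IMS formula. If $\psi$ is normalized and $\hat q(\psi)\le L^{-2}$, then $\hat q(\chi_0\psi)\le CL^{-2}$ and $\|\chi_0\psi\|^2\ge1-CL^{-2}$. This proves the last statement.
\end{proof}

\begin{proposition}\label{key}
Assume $E<\Sigma$ and let $\delta=\alpha/4$. For each small $\lambda>0$ there is a finite rank orthogonal projection $p_\lambda\le1-P_\lambda$ such that
\begin{equation}\label{keyineq}
\av{\omega P_\lambda}_\psi+\lambda\av{1-P_\lambda-p_\lambda}_\psi\le C\hat q(\psi)+C\lambda^{1+\delta}\|\psi\|^2,\qquad\psi\in\cD .
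\end{equation}
\end{proposition}
\begin{proof}
We take $L=\lambda^{-3/4}$, so that $\kappa=\lambda^{1+\delta}\ge L^{-2}$. The left side of \eqref{keyineq} is the sum of its values on $\chi_0\psi$ and $\chi_1\psi$, and the second value is at most $\av{\omega}_{\chi_1\psi}$. By \eqref{ims} it therefore suffices to consider normalized $\psi\in\cD(Q)$, with $Q=Q_L$. The first term is then bounded by Prop.~\ref{soft} (2).

For the second term we discretize the field, in the manner of \cite{GJ}. On $\fh^\lambda$ let
\[
\omega'=\sum_{k\ge0}\lambda_k1_{]\lambda_k,\lambda_{k+1}]}(\omega),\qquad\lambda_k=(1+\kappa)^k\lambda .
\]
Then $(1-\kappa)\omega\le\omega'\le\omega$ and $\omega'\ge\lambda$. The operator $\omega'$ has an orthonormal basis of real eigenvectors. The vectors $G_x^\lambda$ and $\curl G^\lambda_x$, $|x|\le L$, form a compact set. We can thus choose a projection $p_\lambda$ on finitely many of these eigenvectors such that $h=(p_\lambda-1)G^\lambda$ satisfies (b) of Subsect.~\ref{aux} with $\theta=\kappa$.

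Let $q'$ be the form of $(\fh^\lambda,\omega',p_\lambda G^\lambda)$, let $E_Q'$ be its infimum, and let $\varphi=U^*\psi$. Since $U$ acts only on the soft photons, (a) and (b) give
\[
\lambda\av{1-P_\lambda-p_\lambda}_\psi=\lambda\av{1-P_\lambda-p_\lambda}_\varphi\le q'(\varphi)-E_Q'\le C\big(q^\lambda(\varphi)-E_Q^\lambda\big)+C\kappa .
\]
We conclude by Prop.~\ref{soft} (2).
\end{proof}

\subsection{Proof of Thm.~\ref{main1}}
For small $\nu>0$ we apply Prop.~\ref{soft} (3) with $\lambda=\nu$ to the cell $Q_L$, $L=\nu^{-3/4}$. By Lemma~\ref{loc} we obtain normalized vectors $\psi_\nu\in\cD$ with
\[
\hat q(\psi_\nu)\le C\nu^{1+\delta},\qquad\av{P_\nu}_{\psi_\nu}\le C\nu^\delta .
\]
For small $\lambda\ge\nu$, \eqref{keyineq} gives
\[
\av{P_\lambda-P_{\lambda/2}}_{\psi_\nu}+\av{1-P_\lambda-p_\lambda}_{\psi_\nu}\le C\lambda^\delta .
\]
Summing the first term over the dyadic scales between $\nu$ and $\lambda$, we find
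\begin{equation}\label{tight}
\av{1-p_\lambda}_{\psi_\nu}\le C\lambda^\delta,\qquad\av{p_\lambda}_{\psi_\nu}\le\lambda^{-1}\av{\omega}_{\psi_\nu}\le C\lambda^{-1}.
\end{equation}

The projection $\Pi=\Gamma(p_\lambda)1_{[0,n]}(d\Gamma(1))$ on Fock space has finite rank, and $1-\Pi\le d\Gamma(1-p_\lambda)+n^{-1}d\Gamma(p_\lambda)$. By \eqref{tight} and \eqref{ims}, for fixed $\lambda,n,L$,
\[
\limsup_{\nu\to0}\|\psi_\nu-1_{\{|X|<L\}}\Pi\psi_\nu\|^2\le C\big(\lambda^\delta+(n\lambda)^{-1}+L^{-2}\big).
\]
The right side can be made arbitrarily small. On the other hand $\Pi\phi(G_x)$ is bounded uniformly in $x$, so
\[
D_j\Pi\psi_\nu=\Pi\pi_j\psi_\nu-\Pi\phi(G_{x_j})\psi_\nu
\]
is bounded in $\nu$. By Rellich's theorem the family $1_{\{|X|<L\}}\Pi\psi_\nu$ is precompact. Hence $\psi_\nu$ converges in norm along a sequence $\nu\to0$. The limit is a ground state, by lower semicontinuity of the closed form.

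The inequalities \eqref{ims}, \eqref{keyineq} and the bounds on $\av{\omega}_\psi$ and $D_j\Pi\psi$ extend to the form domain of $H$, again by lower semicontinuity. For a normalized ground state we have $\hat q=0$, and we may sum over all dyadic scales below $\lambda$. So \eqref{tight} holds uniformly for all normalized ground states. They therefore have finite mean photon number, and by the argument above they form a precompact set. The eigenspace is thus finite dimensional. \qed

\section{Binding for atoms and molecules}\label{s5}
We now assume, besides (B1):

\smallskip
\noindent$(B2)$\quad Outside a ball $B(0,r_0)$, $(\epsilon,\mu)$ coincides with a medium $(\epsilon_0,\mu_0)$ which is periodic under a lattice $\Lambda\subset\R^3$ of rank three.
\smallskip

Let $\Phi(x,y)$ be the Green function of $-\dv\epsilon\nabla$ on $\R^3$. We fix $e>0$ and finitely many nuclei with positions $r_l\in\R^3$ and charges $Z_l>0$. We set $Z=\sum_lZ_l$ and
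\begin{equation}\label{V}
\begin{gathered}
V=e^2\sum_{j<k}\Phi(x_j,x_k)-e^2\sum_{j,l}Z_l\Phi(x_j,r_l)+\sum_jS(x_j),\\
S(x)=\frac12\iint\rho(z)\Phi(x+z,x+z')\rho(z')\,dz\,dz' .
\end{gathered}
\end{equation}
The self-energy $S$ accounts for the image force on an electron. In empty space it is constant, and $H$ is the Hamiltonian of \cite{LL}. Physically $e=|\int\rho|$, but we do not need this relation. Hypothesis (E1) holds by Lemma~\ref{green} and Hardy's inequality.

\begin{theorem}\label{main2}
Assume (B1), (B2), let $V$ be given by \eqref{V}, and let $1\le N<Z+1$. Then $E<\Sigma$. Consequently $H$ has a ground state, for all $\rho$, $e$ and $g$.
\end{theorem}

\subsection{Localized coupling functions}
We use finite propagation speed as in \cite{CGT}. Choose a real even $\xi\in C_0^\infty(\R)$, supported in $|t|\le(4M+4)^{-1}$ and equal to $1$ near $0$, with $\int\xi(t)|t|^{-1/2}dt=0$. Set
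\[
v(s)=(2\pi)^{-1/2}\int\xi(t)|t|^{-1/2}\cos(st)\,dt,\qquad\vartheta(s)=s^{1/2}v(s),\quad s\ge0 .
\]
With $\xi$ replaced by $1$ we would have $v(s)=s^{-1/2}$. Integrating by parts in the difference shows that $\vartheta(s)=1+O(s^{-\infty})$ at infinity. In particular $\vartheta$ is bounded. Note also that $v(0)=0$.

For $R\ge1$ let $f^R_x$ be defined like $f_x$, with $\rho$ replaced by $\rho_R(x)=\xi(|x|/R)\rho(x)$. We set
\[
G^{[R]}_x=R^{1/2}v(R\omega)f^R_x=\vartheta(R\omega)\omega^{-1/2}Pf_x^R .
\]
By Lemma~\ref{speed}, if $|x-y|\le R/4$, then $G_x^{[R]}$ vanishes outside $B(y,R/2)$ and depends only on the medium in $B(y,R)$.

The functions $\rho_R$ are bounded in $\mathcal S(\R^3)$, and $\vartheta(R\omega)$ is a real, uniformly bounded function of $\omega$. Hence Lemmas~\ref{coupling} and~\ref{gauge} and Prop.~\ref{soft} hold for $G^{[R]}$, uniformly in $R$. By (a) of Subsect.~\ref{aux}, we may use $\fk$ or $\fh$ as one-particle space without changing the energies below. We write $\omega_m=(\omega^2+m^2)^{1/2}$.

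\begin{lemma}\label{compare}
Fix $0<\eta\le\frac12$ and $C_1>0$. For large $R$, all cells $Q$ of size $L\le R$ and $0\le m\le C_1R^{-1}$,
\[
|E_Q(\omega_m,G^{[R]})-E_Q|\le CR^{-1+\eta}(L/R)^\alpha .
\]
\end{lemma}
\begin{proof}
Let $\nu=R^{-1+\eta/2}$ and $\kappa=\kappa(\nu,L)$. Then $R^{-2}\le\kappa\le R^{-1+\eta}(L/R)^\alpha$. The difference
\[
(1-P_\nu)(G_x^{[R]}-G_x)=1_{]\nu,\infty[}(\omega)\,\omega^{-1/2}\big((\vartheta(R\omega)-1)f_x^R+f_x^R-f_x\big)
\]
is $O(R^{-\infty})$ together with its first derivatives in $x$. By (b), the energies of the two models with infrared cutoff $\nu$ differ by $O(R^{-\infty})$. Applying Prop.~\ref{soft} (1) to both models proves the lemma for $m=0$. Since $\omega_m\ge\omega$, only the upper bound for $m>0$ remains.

Let $\psi$ be the vector given by Prop.~\ref{soft} (3) for $G^{[R]}$ and the cutoff $\nu$. Then $\av{P_\nu}_\psi\le C(\nu L)^\alpha$, and
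\[
\av{\omega P_\lambda}_\psi\le C\lambda(\lambda L)^\alpha\quad\text{for all }\lambda\ge\nu .
\]
This follows from Prop.~\ref{soft} (2) if $\kappa(\lambda,L)\le\kappa_0$, and from \eqref{coer} otherwise. On $\fh$ we have, with $\lambda_k=2^k\nu$,
\[
\omega_m-\omega\le\min(m,m^2\omega^{-1})\le mP_\nu+4m^2\sum_{k\ge1}\lambda_k^{-2}\,\omega P_{\lambda_k}.
\]
As $\alpha<1$, we get $\av{\omega_m-\omega}_\psi\le C(m+m^2\nu^{-1})(\nu L)^\alpha\le C\kappa$. Using $\psi$ as a trial state completes the proof.
\end{proof}

\subsection{Decoupling of distant clusters}
The next lemma uses the partition of Fock space from \cite{DG}.

\begin{lemma}\label{transport}
Let $(\fh_i,\omega_i,G^i)$, $i=1,2$, be two triples. Let $J:\fh_1\to\fh_2$ be a contraction which maps $\Dom\omega_1$ into $\Dom\omega_2$, with
\[
\|\omega_2Ju\|\le\|\omega_1u\|,\qquad JG^1_x=G^2_x,\qquad J^*G^2_x=G^1_x
\]
for $x$ in the balls of $Q$. Then $E_Q(\omega_2,G^2)\le E_Q(\omega_1,G^1)$.
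\end{lemma}
\begin{proof}
The Heinz inequality gives $\|\omega_2^{1/2}Ju\|\le\|\omega_1^{1/2}u\|$. The map $Wu=(Ju,(1-J^*J)^{1/2}u)$ is an isometry from $\fh_1$ to $\fh_2\oplus\fh_1$, and $WG_x^1=(G_x^2,0)$. So the isometry $\Gamma(W)$ intertwines the field operators occurring in the forms of $(\fh_1,\omega_1,G^1)$ and $(\fh_2\oplus\fh_1,\omega_2\oplus0,G^2\oplus0)$. Moreover $\av{\omega_2\oplus0}_{\Gamma(W)\psi}\le\av{\omega_1}_\psi$. The lemma follows from (a).
\end{proof}

\begin{proposition}\label{decouple}
Fix $0<\eta\le\frac12$. Let $R$ be large, and let $Q$ be a cell of size $L\le R/4$ such that the balls $B(y_i,R)$ are disjoint. For each $i$ let $(\epsilon^i,\mu^i)$ be a medium satisfying (B1) and equal to $(\epsilon,\mu)$ on $B(y_i,R)$. Suppose that on $Q$ the potential is $\sum_iV_i$, where $V_i$ depends only on the electrons in $B(y_i,L)$.

Let $\mathcal E_i$ be the lowest energy of $n_i$ electrons confined to $B(y_i,L)$, in the medium $(\epsilon^i,\mu^i)$ and the potential $V_i$. Then
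\[
\Big|E_Q-\sum_i\mathcal E_i\Big|\le CR^{-1+\eta}(L/R)^\alpha .
\]
The constant depends on the $V_i$ only through infinitesimal form bounds for $|V_i|$.
\end{proposition}
\begin{proof}
Let $\fk^i$, $\omega^i$, $G^{[R],i}$ be associated with the $i$-th medium. Set $\hat\fk=\bigoplus_i\fk^i$ and $\hat\omega=\bigoplus_i\omega^i$. For $x\in B(y_i,L)$ let $\hat G_x$ be $G_x^{[R],i}$, placed in the $i$-th summand.

The antisymmetric functions on $Q$ form the tensor product of the spaces of antisymmetric functions on the $B(y_i,L)^{n_i}$. Also $\Gamma_{\rm s}(\hat\fk)=\bigotimes_i\Gamma_{\rm s}(\fk^i)$. The form of $(\hat\fk,\hat\omega_m,\hat G)$ is therefore a sum of forms acting on different factors. By Lemma~\ref{compare}, for $m=O(R^{-1})$,
\begin{equation}\label{two}
E_Q(\hat\omega_m,\hat G)=\sum_i\mathcal E_i+O(\tau),\qquad E_Q(\omega_m,G^{[R]})=E_Q+O(\tau),
\end{equation}
where $\tau=R^{-1+\eta}(L/R)^\alpha$.

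Choose smooth real functions $\theta_0,\dots,\theta_k,\theta_\infty$ on $\R^3$ whose squares sum to $1$ and whose gradients are $O(R^{-1})$. For $i\le k$ we require that $\theta_i$ be supported in $B(y_i,R)$ and equal to $1$ on $B(y_i,R/2)$. Define
\[
J:\fk\to\hat\fk,\quad Ju=(\theta_iu)_{i\le k},\qquad\text{so that}\quad J^*(u_i)=\sum_{i\le k}\theta_iu_i .
\]
These maps are contractions, and $JG^{[R]}=\hat G$, $J^*\hat G=G^{[R]}$.

We have $\curl(\theta u)=\theta\curl u+\nabla\theta\times u$, and the cross terms cancel in the sum over the whole partition. So in each of the media
\[
\sum_{i\le k}\|\omega\theta_iu\|^2\le\|\omega u\|^2+m^2\|u\|^2,\qquad m=C_1R^{-1}.
\]
The supports of $\theta_0,\dots,\theta_k$ are disjoint, and the media agree on them. Hence
\[
\|\hat\omega Ju\|\le\|\omega_mu\|,\qquad\|\omega J^*\hat u\|\le\|\hat\omega_m\hat u\| .
\]
Lemma~\ref{transport}, applied to $J$ and to $J^*$, gives
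\[
E_Q(\hat\omega,\hat G)\le E_Q(\omega_m,G^{[R]}),\qquad E_Q(\omega,G^{[R]})\le E_Q(\hat\omega_m,\hat G).
\]
We conclude by \eqref{two}, used for this $m$ and for $m=0$.
\end{proof}

\subsection{The ionization threshold}
Let $E(n)$, $\Sigma(n)$, $V^{(n)}$ denote $E$, $\Sigma$, $V$ for $n$ electrons. Let $E_0(n)$, $V_0^{(n)}$ be the corresponding objects in the medium $(\epsilon_0,\mu_0)$ and without nuclei. We put $E(0)=E_0(0)=0$ and
\begin{align*}
T(n)&=\min\Big\{E(n_0)+\sum_{i=1}^kE_0(n_i):\ k\ge1,\ n_0+\dots+n_k=n\Big\},\\
T_0(n)&=\min\Big\{\sum_{i=1}^kE_0(n_i):\ k\ge2,\ n_1+\dots+n_k=n\Big\}.
\end{align*}
Here $n_0\ge0$, $n_i\ge1$ for $i\ge1$, and $T_0(1)=+\infty$.

\begin{lemma}\label{hvz}
\begin{enumerate}
\item $\Sigma(n)\ge T(n)$ for all $n\ge1$.
\item Suppose $E_0(n)<T_0(n)$. Then for large $L$, the lowest energy of $n$ electrons confined to $B(0,L)$, in the medium $(\epsilon_0,\mu_0)$ and without nuclei, is at most $E_0(n)+CL^{-2}$.
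\end{enumerate}
\end{lemma}
\begin{proof}
Let $\zeta$ be a real radial smooth function, compactly supported in the open unit ball of $\R^{3n}$, with $\int\zeta^2=1$. For large $\ell$ and $Y\in\R^{3n}$ set
\[
\zeta_Y(X)=\Big(\frac{\ell^{-3n}}{n!}\sum_{\pi\in\mathfrak S_n}\zeta\big((X-\pi Y)/\ell\big)^2\Big)^{1/2}.
\]
These functions are symmetric and Lipschitz, $\int\zeta_Y^2dY=1$, and $\int|\nabla\zeta_Y|^2dY\le C\ell^{-2}$.

Given $Y$, start with the centers $0,Y_1,\dots,Y_n$ and with $L=\ell$. As long as two centers are at distance less than $8L$, delete one of them, always keeping the center $0$, and replace $L$ by $9L$. We end with centers $y_0=0,y_1,\dots,y_k$ at mutual distances at least $8L$, where $\ell\le L\le9^n\ell$. Each $B(Y_j,\ell)$ lies in one of the balls $B(y_i,L)$. So $\zeta_Y$ is supported in a cell of size $L$, with $n_i\ge1$ for $i\ge1$.

By Lemma~\ref{green}, on this cell
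\[
V^{(n)}=V^{(n_0)}+\sum_{i\ge1}V_0^{(n_i)}+O(\ell^{-1}).
\]
We apply Prop.~\ref{decouple} with $R=4L$ and $\eta=\frac12$, using the medium $(\epsilon,\mu)$ for $i=0$ and $(\epsilon_0,\mu_0)$ for $i\ge1$. This gives
\begin{equation}\label{cluster}
q(\zeta_Y\psi)\ge\Big(E(n_0)+\sum_{i\ge1}E_0(n_i)-C\ell^{-1/2}\Big)\|\zeta_Y\psi\|^2 .
\end{equation}
If $\psi$ vanishes on $B(0,9^n\ell)^n$, then $k\ge1$ whenever $\zeta_Y\psi\ne0$. The IMS formula gives $\Sigma(n)\ge T(n)-C\ell^{-1/2}$, and (1) follows as $\ell\to\infty$.

For (2) we use \eqref{cluster} in the periodic medium without nuclei. Let $d(X)=\max_{j,k}|x_j-x_k|$. If $\psi$ vanishes for $d(X)\le2\cdot9^n\ell$, at least two of the $n_i$ are nonzero whenever $\zeta_Y\psi\ne0$. Fixing $\ell$ large, we get $q(\psi)\ge(E_0(n)+c)\|\psi\|^2$ for such $\psi$, with $c>0$.

We now repeat the proof of Lemma~\ref{loc}, with $\chi_0,\chi_1$ functions of $4d(X)/L$. We obtain a normalized $\psi$, supported in $d(X)\le L/4$, with $q(\psi)\le E_0(n)+CL^{-2}$. For $n=1$ this step is void. Next we localize the center of mass in balls $B(z,L/4)$, $z\in\R^3$, by a continuous partition of unity. By the IMS formula, one of the nonzero pieces has energy at most $E_0(n)+CL^{-2}$ after normalization. It is supported in $B(z,L/2)^n$. The model is invariant under $\Lambda$, so for large $L$ a lattice translation moves this piece into $B(0,L)^n$.
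\end{proof}

\subsection{Proof of Thm.~\ref{main2}}
By Lemma~\ref{hvz} (1) and Thm.~\ref{main1}, it suffices to prove that $E(N)<T(N)$ for $1\le N<Z+1$. We argue by induction, and assume this for all smaller positive numbers of electrons.

Among the decompositions realizing $T(N)$, choose one with $k$ maximal, and put $n=n_1$. Then $E_0(n)<T_0(n)$, since otherwise this cluster could be split further. Moreover
\begin{equation}\label{reduce}
E(N-n)+E_0(n)\le T(N).
\end{equation}
This is an equality if $k=1$. If $k\ge2$ it follows from $E(N-n)<T(N-n)$.

Take $y\in\Lambda$ with $|y|=2R$ large, and let $L=R^{3/4}$. Let $Q$ be the cell with $N-n$ electrons in $B(0,L)$ and $n$ electrons in $B(y,L)$. By Lemma~\ref{green}, on $Q$,
\[
V^{(N)}=V^{(N-n)}+V_0^{(n)}-e^2n(Z-N+n)\Phi(y,0)+O(R^{-1-\alpha/4}).
\]
Since $Z-N+n\ge Z-N+1>0$, the third term is at most $-cR^{-1}$ with $c>0$.

We apply Prop.~\ref{decouple} with $\eta=\alpha/8$, using the medium $(\epsilon,\mu)$ for the first cluster and $(\epsilon_0,\mu_0)$ for the second. If $n<N$, then $E(N-n)<\Sigma(N-n)$ by the induction hypothesis and Lemma~\ref{hvz} (1). So Lemma~\ref{loc} gives $\mathcal E_0\le E(N-n)+CL^{-2}$. This is trivially true if $n=N$. By Lemma~\ref{hvz} (2) and periodicity, $\mathcal E_1\le E_0(n)+CL^{-2}$. Altogether
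\[
E(N)\le E(N-n)+E_0(n)-cR^{-1}+CR^{-3/2}+CR^{-1-\alpha/8}.
\]
For large $R$, this and \eqref{reduce} give $E(N)<T(N)$. \qed

\appendix
\section{Estimates for Maxwell and divergence form operators}\label{app}

\subsection{Low frequency bounds}
We use the following form of the De Giorgi--Nash theorem \cite[Thm.~8.24]{GT}. Let $a$ be a measurable real symmetric matrix with $M^{-1}\le a\le M$, and write $B_r=B(0,r)$. If $v\in H^1(B_1)$ solves $\dv a\nabla v=\dv h$ with $h\in L^6(B_1)$, then
\begin{equation}\label{dgn}
\|v\|_{C^\alpha(B_{1/2})}\le C\big(\|v\|_{L^2(B_1)}+\|h\|_{L^6(B_1)}\big).
\end{equation}
Here $\alpha>0$ and $C$ depend only on $M$, and we may take $\alpha\le\frac12$.

\begin{lemma}\label{divcurl}
Let $u,\curl u\in L^2(\R^3)$ and $\dv au=0$. Then for $0<r\le R$,
\[
\|u\|_{L^2(B(x,r))}\le C(r/R)^{\frac12+\alpha}\big(\|u\|_2+R\|\curl u\|_2\big).
\]
\end{lemma}
\begin{proof}
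The class of matrices $a$ is invariant under translations and dilations. So we may assume that $x=0$, $R=1$, $r\le\frac14$, and that $u$ is real with $\|u\|_2+\|\curl u\|_2=1$.

The Helmholtz decomposition gives $u=w+\nabla v$ with $\dv w=0$, $\|\nabla v\|_2\le1$ and $\|\nabla w\|_2=\|\curl u\|_2\le1$. By the Sobolev inequality $\|w\|_6\le C$, and hence $\|w\|_{L^2(B_{2r})}\le Cr$.

We normalize $v$ to have mean zero on $B_1$, so that $\|v\|_{L^2(B_1)}\le C$. Since $\dv a\nabla v=-\dv aw$, \eqref{dgn} gives $|v-v(0)|\le Cr^\alpha$ on $B_{2r}$. By the Caccioppoli inequality,
\[
\|\nabla v\|_{L^2(B_r)}\le Cr^{-1}\|v-v(0)\|_{L^2(B_{2r})}+C\|w\|_{L^2(B_{2r})}\le Cr^{\frac12+\alpha}+Cr .
\]
As $r\le r^{1/2+\alpha}$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{morrey}]
Only the case $\lambda r\le1$ needs a proof. For the first bound we apply Lemma~\ref{divcurl} to $u$, with $a=\epsilon$ and $R=\lambda^{-1}$, and use $\|\curl u\|_2\le C\lambda\|u\|$. For the second we apply it to $b=\mu^{-1}\curl u$, with $a=\mu$. Indeed $\dv\mu b=0$ and $\|b\|_2\le C\|\omega u\|$. Also $\curl b=\epsilon\omega^2u$, so $\|\curl b\|_2\le C\lambda\|\omega u\|$.
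\end{proof}

The next result shows that no exponent $\alpha>0$ works for all media.

\begin{proposition}\label{example}
Let $0<\beta<\frac12$ and $\int\rho\ne0$. There is a medium such that, for all large $|x|$, $G_x\notin(\Dom\omega^{-s})^3$ for every $s>\beta$.
\end{proposition}
\begin{proof}
Let $\mu=1$. Let $\epsilon(x)$ have eigenvalue $1$ in the direction of $x$ and $\beta(\beta+1)/2$ on $x^\perp$. For $v=|x|^{\beta-1}x_1$, the field $b=\epsilon\nabla v$ is divergence free and homogeneous of degree $\beta-1$. Hence $\curl(b\times x)=(\beta+1)b$. Take $\chi\in C_0^\infty(\R^3)$ equal to $1$ near $0$, and set
\[
u=(\beta+1)^{-1}\epsilon^{-1}\curl(\chi\,b\times x),\qquad u_R=R^{-3/2}u(\cdot/R).
\]
Then $u=\nabla v$ near $0$, and $u\in\fh\cap\Dom\omega$. By scaling, $\|\omega^tu_R\|\le CR^{-t}$ for $0\le t\le1$. By dominated convergence $R^{1/2+\beta}(f_x|u_R)\to(\nabla v)^\rho(x)$ as $R\to\infty$. This limit is nonzero for large $|x|$, because $\nabla v$ is homogeneous and vanishes nowhere. If $\omega^{-s}G_x\in\fh^3$ with $\beta<s\le\frac12$, we would have $(f_x|u_R)=O(R^{-1/2-s})$, a contradiction.
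\end{proof}

\subsection{Finite propagation speed}
\begin{lemma}\label{speed}
Let $f\in\fk$ have compact support. Then $\cos(t\omega)f$ is supported within distance $M|t|$ of the support of $f$. It depends only on the medium in an arbitrary open neighborhood of that region.
\end{lemma}
\begin{proof}
Equip $L^2\oplus L^2$ with the weights $\epsilon$ and $\mu$. The operator $\mathcal T(u,b)=(\epsilon^{-1}\curl b,\mu^{-1}\curl u)$ is selfadjoint on its natural domain, and $\omega^2$ is the first diagonal block of $\mathcal T^2$. For bounded real Lipschitz functions $h$ we have $\|[\mathcal T,h]\|\le M\|\nabla h\|_\infty$. Gronwall's lemma gives
\[
\|e^he^{it\mathcal T}e^{-h}\|\le e^{M|t|\|\nabla h\|_\infty}.
\]
Taking for $h$ large multiples of a truncated distance to the support of $f$ proves the first statement. A solution supported where two media agree solves the Maxwell equations of both, and uniqueness gives the second.
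\end{proof}

\subsection{Green functions}
Let $\Phi_0$ and $S_0$ be defined like $\Phi$ and $S$, for the medium $(\epsilon_0,\mu_0)$.

\begin{lemma}\label{green}
Assume (B1), (B2).
\begin{enumerate}
\item $C^{-1}|x-y|^{-1}\le\Phi(x,y),\Phi_0(x,y)\le C|x-y|^{-1}$. In particular $S$ and $S_0$ are bounded.
\item If $|x-y|,|z|\le L\le|y|/8$, then $|\Phi(x,z)-\Phi(y,0)|\le CL^\alpha|y|^{-1-\alpha}$.
\item For large $|x|,|y|$ one has $|\Phi(x,y)-\Phi_0(x,y)|\le C|x|^{-1}|y|^{-1}$ and $|S(x)-S_0(x)|\le C|x|^{-2}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The two-sided bound in (1) is the theorem of Littman, Stampacchia and Weinberger \cite[Sect.~7]{LSW}.

The function $\Phi(\cdot,z)$ solves $\dv\epsilon\nabla v=0$ in $B(y,|y|/2)$, and $\Phi(y,\cdot)$ does so in $B(0,|y|/2)$. Both are $O(|y|^{-1})$ there. So (2) follows from \eqref{dgn} by scaling.

For (3), let $h,h_0$ be real test functions supported outside $B_{4r_0}$, and let $v=\Phi h$, $v_0=\Phi_0h_0$. Then
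\[
\int h_0\,(\Phi-\Phi_0)h=\int_{B_{r_0}}\nabla v_0\cdot(\epsilon_0-\epsilon)\nabla v .
\]
By the Caccioppoli inequality and (1),
\[
\|\nabla v\|_{L^2(B_{r_0})}\le C\sup_{B_{2r_0}}|v|\le C\int|h(y)||y|^{-1}dy,
\]
and likewise for $v_0$. This proves the bound on $\Phi-\Phi_0$. In the integral for $S-S_0$ we use this bound when $|z|,|z'|\le|x|/2$. By (1), the rest of the integral is $O(|x|^{-\infty})$.
\end{proof}

\end{document}
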